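# Sharp bounds on time averages of weak solutions: strong duality without well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auxiliary functions are known to give arbitrarily sharp bounds on long-time averages for ordinary differential equations and for certain well-posed partial differential equations. We prove that this strong duality needs no well-posedness. It holds for the weak solutions of any system of balance laws and energy inequalities that meets a compactness condition, and polynomials in finitely many observables suffice. For the three-dimensional Navier–Stokes equations, consider any continuous quantity that grows more slowly than the enstrophy. Its largest average among Leray–Hopf solutions is attained, and it equals the best bound provable with polynomials in the energy and finitely many Stokes modes. Functionals that omit the energy are not sharp. For the viscous dissipation the best bound is the largest mean power input, and a shell model shows that the growth condition in the general theorem cannot be dropped. We also construct semidefinite programs that converge to the extremal averages of the full Navier–Stokes equations.

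**Keywords:** Time averages, Auxiliary functionals, Strong duality, Navier–Stokes equations, Leray–Hopf solutions, Sum-of-squares polynomials

## 1. Introduction

The quantities that describe a turbulent flow, such as drag, power consumption and heat transport, are long-time averages. Their values can differ between solutions, and solutions are rarely available, so one looks for bounds that follow from the equations alone. Many such bounds come from the background method [1]. This is the quadratic case [2,3] of a general procedure [4]: add the time derivative of an auxiliary functional to the quantity of interest, and estimate the sum pointwise. Is anything lost in doing so?

For well-posed ordinary differential equations (ODEs) on a compact region, nothing is lost. This is the strong duality theorem of Tobasco, Goluskin and Doering [5], who asked for its analogue for general partial differential equations (PDEs). Polynomials found by semidefinite programming were later shown to suffice for polynomial ODEs [6,7], and related dualities are known in finite-dimensional control [8,9]. Convex relaxations have also been proved exact for some well-posed PDE initial value problems [11,12].

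For time averages in PDEs, the strongest result we know of is due to Rosa and Temam [10]. They prove duality for continuous semigroups with a compact attracting set, provided that all measures solving the stationary Liouville equation are invariant. This covers the two-dimensional Navier–Stokes equations. For Leray–Hopf solutions in three dimensions they obtain only an upper bound, and they leave its optimality open.

Here we prove duality with no semigroup, no uniqueness and no hypothesis on measures. This gives an equality in three dimensions, where nonuniqueness of Leray–Hopf solutions has been reported [13]. The equality requires a larger class of functionals than that of [10], and we show that the enlargement is necessary.

Weak solutions are usually defined by a list of balance laws, some of which are only inequalities. We take such a list as the definition of the system. Let $X$ be a nonempty set of states. For $i=0,1,2,\dots$ let $c_i:X\to\mathbb R$ be an *observable* and $F_i:X\to\mathbb R$ its *rate*. The system is

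$$
\tfrac{d}{dt}c_i(u)=F_i(u)\quad(i\notin J),\qquad \tfrac{d}{dt}c_i(u)\le F_i(u)\quad(i\in J),\tag{1}
$$

where the index set $J$ contains $0$. Typically $c_0$ is the energy and the other $c_i$ are Fourier coefficients. Finite lists are padded with zeros. We make three assumptions.

- **(A1)** Each $c_i$ is bounded, and together they separate the points of $X$. We give $X$ the metrizable topology in which $u_n\to u$ means $c_i(u_n)\to c_i(u)$ for every $i$.
- **(A2)** There are a function $D:X\to[0,\infty)$ with compact sublevel sets and a constant $C_0\ge0$ such that $F_0\le C_0-D$.
- **(A3)** Every $F_i$ is tame, and so is $-F_i$ for $i\notin J$. Here $\Psi:X\to\mathbb R$ is called *tame* if it is upper semicontinuous on each sublevel set of $D$, and $\Psi-\delta D$ is bounded above for every $\delta>0$.

A *trajectory* is a measurable map $u:(0,\infty)\to X$, defined almost everywhere, such that $D(u)\in L^1(0,T)$ for all $T$ and

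$$
c_i(u(t))-c_i(u(s))\le\int_s^tF_i(u)\,d\tau\tag{2}
$$

for all $s<t$ outside a null set, with equality if $i\notin J$. By (A3) the positive part of $F_i(u)$ is in $L^1(0,T)$, and by (2) so is its negative part. Many trajectories may start from a given state, or none.

For a tame quantity of interest $\Phi$, let

$$
\overline\Phi(u)=\limsup_{T\to\infty}\frac1T\int_0^T\Phi(u(t))\,dt,\qquad \overline\Phi^*=\sup_{\text{trajectories}}\overline\Phi(u),
$$

with $\sup\emptyset=-\infty$. We ask whether auxiliary functionals determine $\overline\Phi^*$, and whether some trajectory attains it.

## 2. Bounds from balance laws

Fix $m$, write $c=(c_0,\dots,c_m)$ and $F=(F_0,\dots,F_m)$, and let $K_m\subset\mathbb R^{m+1}$ be the closed convex hull of $c(X)$. An *auxiliary functional* is $V=p(c)$, where $p$ is a polynomial satisfying

$$
\partial_ip\ge0\ \text{ on }K_m\quad\text{for all }i\in J,\ i\le m.\tag{3}
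$$

Its formal time derivative is $\mathcal LV=\nabla p(c)\cdot F$. As $m$ and $p$ vary, these functionals form a convex cone $\mathcal A$ that contains $c_0$.

Given a trajectory, mollify $t\mapsto c(u(t))$ in time. The result $y(t)$ lies in $K_m$ and obeys (1) with mollified rates. By (3) we may multiply these relations by $\partial_ip(y)$ and add them. As the mollification is removed, $y$ converges boundedly almost everywhere and the rates converge in $L^1_{\rm loc}$. Hence

$$
V(u(t))-V(u(s))\le\int_s^t\mathcal LV(u)\,d\tau\tag{4}
$$

for $s<t$ outside a null set. If $\Phi+\mathcal LV\le U$ on $X$, it follows that

$$
\int_0^T\Phi(u)\,dt\le UT+2\sup_X|V|\quad\text{for all }T,\tag{5}
$$

and so $\overline\Phi^*\le U$. Minimizing $U$ over $\mathcal A$ is a convex problem. Our main result is that it has the right value.

**Theorem 1.** *Assume (A1)–(A3), and let $\Phi$ be tame. Then*

$$
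\overline\Phi^*=\inf_{V\in\mathcal A}\ \sup_{X}\ \{\Phi+\mathcal LV\}.\tag{6}
$$

*If this value is not $-\infty$, then some trajectory satisfies $\frac1T\int_0^T\Phi(u)\,dt\ge\overline\Phi^*$ for every $T>0$. Its running average converges to $\overline\Phi^*$.*

The theorem of [5] is the case in which $X\subset\mathbb R^d$ is compact, $c_0=F_0=D=0$, and the other observables are the coordinates. The vector field now need only be continuous, and $X$ need not be invariant. The same choice $D=0$ covers any PDE on a compact set of states on which the rates are continuous.

Some compactness is unavoidable. For $\dot u_n=-u_n/n$ on the unit ball of $\ell^2$, every solution tends to zero, so $\Phi=|u|^2$ has $\overline\Phi^*=0$. But solutions starting from the $n$th basis vector decay arbitrarily slowly as $n\to\infty$. No estimate of the form (5) can therefore hold with $U<1$.

Section 3 uses (6) to locate extremal trajectories. Section 4 treats the Navier–Stokes equations and examines the hypotheses. Section 5 shows that semidefinite programs (SDPs) reach the optimal bounds. The duality is proved in Section 6.

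## 3. Locating near optimizers

Suppose that $\overline\Phi^*$ is finite and that $\Phi+\mathcal LV\le U$. Following [5], consider the sets

$$
\mathcal S_M=\{u\in X:\ U-\Phi(u)-\mathcal LV(u)<M\},\qquad M>0.
$$

Define the *lower average* of $\Phi$ with $\liminf$ in place of $\limsup$. By (4) and Markov's inequality, a trajectory with lower average at least $U-\epsilon$ spends asymptotically at most the fraction $\epsilon/M$ of its time outside $\mathcal S_M$.

These sets can contain points that extremal trajectories never visit [5]. However, any closed region that nearly extremal trajectories avoid can be excluded by a suitable $V$.

**Corollary.** *Let $Y\subset X$ be closed. Suppose that every trajectory with lower average at least $\overline\Phi^*-M$ spends asymptotically at most the fraction $\theta$ of its time in $Y$. Then for each $\theta'>\theta$ there is $V\in\mathcal A$ with $\Phi+\mathcal LV\le U:=\overline\Phi^*+\theta'M$ and $\mathcal S_M\cap Y=\emptyset$.*

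To see this, apply Theorem 1 to the tame function $\Phi+M\mathbf 1_Y$. Along its maximizer, the running average converges to a value that is at least $\overline\Phi^*$. The lower average of $\Phi$ on this trajectory is therefore at least $\overline\Phi^*-M$, so the value is at most $\overline\Phi^*+\theta M$. By (6) there is $V$ with $\Phi+M\mathbf 1_Y+\mathcal LV\le U$, which proves the corollary. This $V$ certifies that trajectories whose averages converge to $\overline\Phi^*$ spend at most the fraction $\theta'$ of their time in $Y$.

## 4. Sharp bounds in the Navier–Stokes equations

Consider

$$
\partial_tu+u\cdot\nabla u+\nabla\pi=\nu\Delta u+f,\qquad\nabla\cdot u=0
$$

in dimension two or three. The domain $\Omega$ is either smooth and bounded with no-slip walls, or a periodic box with mean-zero fields. Let $H$ and $H_1$ be the usual divergence-free subspaces of $L^2$ and $H^1$, with norms $|u|$ and $\|u\|=|\nabla u|$. Let $f\in H$ be steady. Let $w_1,w_2,\dots$ be the orthonormal Stokes eigenfunctions, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Take $J=\{0\}$ and

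$$
\begin{aligned}
c_0&=\tfrac12|u|^2, & F_0&=(f,u)-\nu\|u\|^2,\\
c_j&=(u,w_j), & F_j&=(f,w_j)-\nu\lambda_j(u,w_j)+\int_\Omega u\otimes u:\nabla w_j\,dx.
\end{aligned}\tag{7}
$$

Fix $R>R_0=|f|/(\nu\lambda_1)$, and set $X=\{u\in H_1:|u|\le R\}$, $D=\nu\|u\|^2$ and $C_0=|f|R$. The topology of (A1) is that of $H$, so (A2) is Rellich's theorem. The rate $F_0$ is upper semicontinuous and bounded above. Each $F_j$ with $j\ge1$ is bounded and Lipschitz in the norm of $H$. Thus (A3) holds.

Relations (2) are the weak formulation together with the energy inequality from almost every initial time. A trajectory therefore has a weakly continuous representative, which is a Leray–Hopf solution once its time origin is moved to one of those times. Conversely, every Leray–Hopf solution eventually stays in the ball $|u|\le R$ [17].

Here $K_m=\{(e,a)\in\mathbb R\times\mathbb R^m:|a|^2\le2e\le R^2\}$. So $\mathcal A$ consists of the polynomials in the energy and finitely many modes that are nondecreasing in the energy. This ansatz was introduced by Goulart and Chernyshenko [14], and versions of it are used computationally in [15,16].

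**Theorem 2.** *Let $\Phi:H_1\to\mathbb R$ be upper semicontinuous for the norm of $H_1$. Suppose that, for every $\delta>0$, $\Phi-\delta\|u\|^2$ is bounded above on every $H$-bounded subset of $H_1$. Then*

$$
\max_{u\ \text{Leray–Hopf}}\overline\Phi(u)=\inf_{V\in\mathcal A}\ \sup_{u\in H_1,\ |u|\le R}\{\Phi+\mathcal LV\}.\tag{8}
$$

If $\Phi$ is continuous on $H$, as the energy and the power input are, then (8) is a special case of Theorem 1. The extension to quantities such as $\|u\|^\gamma$ with $\gamma<2$ is proved at the end of Section 6. The common value is finite because steady solutions exist.

The ball can be removed from (8) if $\Phi\le C(1+|u|)^\ell(1+\|u\|^2)$. Choose $R_0^2<2e_1<R^2$ and add to $V$ the polynomial in $c_0$ whose derivative is $(c_0/e_1)^k$. This adds $(c_0/e_1)^kF_0$ to $\mathcal LV$. The positive part of the new term tends to zero uniformly on $|u|\le R_0$ as $k\to\infty$, and it vanishes on $|u|\ge R_0$. On $|u|\ge R$ we have $F_0\le-\nu(1-R_0/R)\|u\|^2$, so for large $k$ the new term dominates $\Phi+\mathcal LV-U$. Likewise $(c_0/e_1)^k$ dominates $|\partial_0p|$ there, so the sign condition holds globally.

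Other notions of solution are obtained by adding balance laws. On the periodic box one can add the local energy inequalities for $\frac12\int\varphi|u|^2dx$, with $\varphi$ in a countable $C^2$-dense set of smooth nonnegative functions. Their cubic and pressure terms are continuous on $L^3$ and are $O(\|u\|^{3/2})$ on $X$, so their rates are tame. Theorem 1 then gives duality for suitable weak solutions [18].

**The energy cannot be omitted.** The functionals of [10] are cylindrical: $V=\psi((u,g_1),\dots,(u,g_m))$ with $\psi\in C^1$. Let the test fields $g_j$ lie in $H_1\cap H^2\cap C^1(\overline\Omega)$. Take $f=G\nu\lambda_1w_1$, so that $R_0=G$, and take $\Phi=-(u,w_1)$. The energy inequality gives $\overline\Phi^*\le0$. We claim that for all large $G$, all $R\ge R_0$ and every cylindrical $V$,

$$
\sup_X\{\Phi+\mathcal LV\}\ge1.\tag{9}
$$

The reason is that fast oscillations supply a Reynolds stress at no cost, as in convex integration [19].

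Let $v=-w_1$ and $g=V'(v)$. Let $S$ be the symmetric part of $\nabla g$, and let $\sigma$ be the largest eigenvalue of $S$ over $\overline\Omega$. Since $S$ is traceless, $|S|\le C\sigma$. Since $\lambda_1(w_1,g)=2\int\nabla w_1:S\,dx$, for $G\ge1$ we have

$$
\mathcal LV(v)=(G+1)\nu\lambda_1(w_1,g)+\int w_1\otimes w_1:S\,dx\ge-CG\sigma,
$$

where $C$ depends only on $\nu$ and $\Omega$. If $\sigma=0$, this proves (9).

Otherwise choose orthonormal vectors $\xi,\eta$ and $\chi\in C_c^\infty(\Omega)$ such that $\int\chi^2dx=G^2$ and $\xi\cdot S\xi\ge\sigma/2$ on the support of $\chi$. With $\phi_n=n^{-1}\chi\sin(n\eta\cdot x)$, the fields

$$
z_n=(\eta\cdot\nabla\phi_n)\xi-(\xi\cdot\nabla\phi_n)\eta
$$

are divergence-free. They satisfy $z_n\rightharpoonup0$ and $z_n\otimes z_n\rightharpoonup\frac12\chi^2\xi\otimes\xi$. Hence $|v+z_n|^2\to1+G^2/2<R^2$, and $V'(v+z_n)\to g$ within the span of the $g_j$. Therefore

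$$
\lim_{n\to\infty}(\Phi+\mathcal LV)(v+z_n)\ge1+\sigma(G^2/4-CG),
$$

which proves (9).

**The viscous dissipation.** The quantity $\nu\|u\|^2$ just fails the growth condition of Theorem 2, but its optimal bound can still be identified:

$$
\inf_{V\in\mathcal A}\sup_X\{\nu\|u\|^2+\mathcal LV\}=\max_{u\ \text{Leray–Hopf}}\overline{(f,u)}.\tag{10}
$$

Indeed, suppose the supremum is finite for $V=p(c)$. Evaluate it at $u=\sum_{j\le m}a_jw_j+qw_n$ with $q>0$, and let $n\to\infty$. The result is $(1-\partial_0p)\nu\|u\|^2+O(1)$. This forces $\partial_0p\ge1$ on a dense subset of $K_m$, so $V-c_0\in\mathcal A$. Conversely $\mathcal A+c_0\subset\mathcal A$. Since $\nu\|u\|^2+\mathcal LV=(f,u)+\mathcal L(V-c_0)$, (10) follows from (8). The same test fields show that no $V\in\mathcal A$ gives a finite bound on $\|u\|^\gamma$ when $\gamma>2$.

The method therefore bounds sharply the *total* dissipation, meaning the viscous dissipation plus any energy lost at singular times. If all Leray–Hopf solutions obey the energy equality, as they do in two dimensions, then (8) extends to all upper semicontinuous $\Phi\le C(1+\|u\|^2)$. One applies Theorem 2 to $\Phi+\kappa F_0$ with $\kappa$ large, which has the same averages as $\Phi$.

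For the viscous dissipation alone, duality does not follow from (A1)–(A3). A counterexample is the dyadic model

$$
\dot u_n=-2^nu_n+8^{n-1}u_{n-1}^2-8^nu_nu_{n+1}+G\delta_{n0},\qquad n\ge0,
$$

with $u_{-1}=0$ and $G\ge1$. Blow-up and anomalous dissipation are well known in such models [20,21]. Let $D=\sum2^nu_n^2$, and let $X$ consist of the nonnegative sequences with $\sum u_n^2\le G^2$ and $D<\infty$. Take $c_0=\frac12\sum u_n^2$ and $F_0=Gu_0-D$, with the $u_n$ as the other observables. Assumptions (A1)–(A3) hold. Galerkin truncations preserve $X$, so the compactness lemma of Section 6 produces a trajectory. As in (10), the best bound on $\overline D$ is the maximum of $\overline{Gu_0}$.

Fix a trajectory, and let $\langle\cdot\rangle$ be the average over $[0,T]$ with $T\ge G^2$. Put $\beta_n=2^nu_n$, $b_n=\langle\beta_n^2\rangle$ and $P=1+G\langle u_0\rangle$. The energy balance of modes $0,\dots,n$ gives $\langle\beta_n^2\beta_{n+1}\rangle\le2P$. Averaging the $n$th equation and using the Cauchy–Schwarz inequality gives, for $n\ge1$,

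$$
b_{n-1}\le\langle\beta_n\beta_{n+1}\rangle+\langle\beta_n\rangle+1\le(2P)^{1/2}b_{n+1}^{1/4}+b_n^{1/2}+1.
$$

With $\Lambda=16P^{2/3}$, the right side is at most $(\Lambda\max\{b_n,b_{n+1},\Lambda\})^{1/2}$. So $x_n=\log^+(b_n/\Lambda)$ satisfies $x_{n-1}\le\frac12\max\{x_n,x_{n+1}\}$. Since $b_n\le4^nG^2$, we have $x_n=O(n)$, and iteration gives $x_n=0$. Thus $b_n\le\Lambda$ for all $n$.

It follows that $P\le1+G\Lambda^{1/2}\le5GP^{1/3}$, so $\Lambda\le80G$. The equation for $u_0$ gives $G\le\Lambda^{1/2}+\Lambda/2+1\le\Lambda$. Finally $\langle D\rangle=\sum2^{-n}b_n\le2\Lambda$. Every trajectory therefore has

$$
\overline D\le160\,G,\qquad\overline{Gu_0}\ge(G/16)^{3/2}-1.
$$

For large $G$ the identity (6) fails for $\Phi=D$. The growth condition on $\Phi$ in Theorem 1 thus cannot be relaxed from $o(D)$ to $O(D)$.

## 5. Sharp bounds by semidefinite programming

Let $Z=\{z:h_l(z)\ge0\text{ for all }l\}$ be defined by finitely many polynomials. A *certificate of degree $k$* for a polynomial is a representation of it as $s_0+\sum_ls_lh_l$, where $s_0$ and the $s_l$ are sums of squares (SOS) of degree at most $k$. Searching for one is an SDP. Putinar's theorem [22] states that if $C-|z|^2$ has a certificate for some $C$, then so does every polynomial that is strictly positive on $Z$.

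**The Navier–Stokes equations.** Suppose that $\Phi$ is Lipschitz on bounded subsets of $H$ and polynomial on each finite span of eigenfunctions. Let $\ell_0,\ell_1,\ell_2,\dots$ be Lipschitz constants of $\Phi,F_1,F_2,\dots$ on the ball $|u|\le R$ of $H$. We use a simple version of the "uncertain system" of [14].

Identify $a\in\mathbb R^N$ with $\sum_{j\le N}a_jw_j$. Let $Z$ be the set of $(a,q,\theta_0,\dots,\theta_N)$ defined by $R^2-|a|^2-q^2\ge0$, $q\ge0$ and $1-\theta_j^2\ge0$. For a polynomial $p$ in $N+1$ variables, set

$$
\Gamma_p=\Phi(a)+\ell_0q\theta_0+\partial_0p\,\big[F_0(a)+|f|q-\nu\lambda_{N+1}q^2\big]+\sum_{j=1}^N\partial_jp\,\big[F_j(a)+\ell_jq\theta_j\big].
$$

The derivatives of $p$ are evaluated at $(\frac12(|a|^2+q^2),a)$. Let $U_{N,k}$ be the infimum of those $U$ for which, for some $p$ of degree at most $k$, both $U-\Gamma_p$ and $\partial_0p$ have certificates of degree $k$. This is a finite SDP.

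**Theorem 3.** *Each $U_{N,k}$ bounds $\overline\Phi$ on all Leray–Hopf solutions, and $\lim_{N\to\infty}\lim_{k\to\infty}U_{N,k}=\overline\Phi^*$.*

Given $u\in X$, let $a$ be its first $N$ coefficients and let $q=|u-a|$. For suitable $\theta_j\in[-1,1]$ we have $\Phi(u)=\Phi(a)+\ell_0q\theta_0$ and $F_j(u)=F_j(a)+\ell_jq\theta_j$. Also $F_0(u)\le F_0(a)+|f|q-\nu\lambda_{N+1}q^2$. So a feasible $p$ gives $V\in\mathcal A$ with $\Phi+\mathcal LV\le U$, which proves the first claim.

For the second, take a functional that is optimal in (8) to within $\epsilon$, and add $\epsilon c_0$ to it. The result $V=p(c_0,\dots,c_m)$ has $\partial_0p\ge\epsilon$ on $K_m$, and

$$
\Phi+\mathcal LV\le\overline\Phi^*+\epsilon(1+C_0)-\epsilon\nu\|u\|^2\quad\text{on }X.
$$

For $N\ge m$ and a point of $Z$, put $u=a+qw_{N+1}\in X$. Then $c(u)$ is exactly the point at which $p$ is evaluated, and $\|u\|^2=\|a\|^2+\lambda_{N+1}q^2$. Comparing term by term gives $\Gamma_p\le(\Phi+\mathcal LV)(u)+Cq$. The constant $C$ is independent of $N$ because $\partial_jp=0$ for $j>m$. Hence, on $Z$,

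$$
\Gamma_p\le\overline\Phi^*+\epsilon(1+C_0)+Cq-\epsilon\nu\lambda_{N+1}q^2\le\overline\Phi^*+\epsilon(1+C_0)+\frac{C^2}{4\epsilon\nu\lambda_{N+1}}.
$$

By Putinar's theorem, every larger $U$ is feasible for large $k$. Letting $N\to\infty$ and then $\epsilon\to0$ proves Theorem 3.

**The Lorenz system.** For polynomial ODEs $\dot x=f(x)$, the convergence results of [6,7] use certificates on a compact set. The computations of [5] instead require $U-\Phi-f\cdot\nabla V$ itself to be SOS, and it was left open there whether such bounds become sharp. They do.

**Theorem 4.** *Let $f$ and $\Phi$ be polynomial and let $E=|x-x_0|^2$. Suppose that $-f\cdot\nabla E-\alpha(E-E_0)$ is SOS for some $\alpha>0$ and $E_0\ge0$. Then $\overline\Phi^*$ is the infimum of those $U$ for which $U-\Phi-f\cdot\nabla V$ is SOS for some polynomial $V$.*

The Lorenz system with positive parameters $(\beta,\sigma,r)$ meets the hypothesis. With $E=x^2+y^2+(z-\sigma-r)^2$,

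$$
-f\cdot\nabla E=2\sigma x^2+2y^2+\beta z^2+\beta(z-\sigma-r)^2-\beta(\sigma+r)^2,
$$

so we can take $\alpha=\min\{2\sigma,2,\beta\}$.

The proof uses a high-degree perturbation, in the spirit of [23]. Every feasible $U$ is an upper bound, so let $U>\overline\Phi^*$, and choose $E_0<E_1<\rho$. The ball $E\le\rho$ is absorbing. By (6) and Putinar's theorem there are $\delta>0$, a polynomial $V$ and SOS polynomials $s_0,s_1$ with

$$
U-\delta-\Phi-f\cdot\nabla V=s_0+s_1(\rho-E).
$$

Choose an even $\ell$ and $M>0$ so that $M(1+E)^\ell-s_1$ is SOS. This is possible because $(1+E)^\ell$ is a positive combination of the squares of all monomials in $x-x_0$ of degree at most $\ell$.

Let $g(t)=\rho(t/\rho)^{2k}$ and $h(t)=M(1+t)^\ell g(t)$. The univariate polynomials $g$, $h$ and $g+\rho-t$ are nonnegative on $\mathbb R$, hence SOS. Therefore

$$
s_1(\rho-E)+h(E)=s_1\big(\rho-E+g(E)\big)+\big(M(1+E)^\ell-s_1\big)g(E)
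$$

is SOS. Let $Q$ be an antiderivative of $h/(\alpha(E_1-E_0))$. The hypothesis on $E$ gives

$$
U-\Phi-f\cdot\nabla\big(V+Q(E)\big)=\text{SOS}+\delta+h(E)\,\frac{E-E_1}{E_1-E_0}.
$$

As $k\to\infty$, $h\to0$ uniformly on $[0,E_1]$. For large $k$ the last two terms thus form a polynomial in $E$ that is nonnegative on $[0,\infty)$. Such a polynomial equals $s_2(E)+Es_3(E)$ with $s_2,s_3$ SOS, so it is SOS in $x$. This proves Theorem 4.

## 6. Proof of strong duality

The proofs in [5,10] pass through invariant measures, which are tied to a flow. We instead construct $V$ from the value function of a finite-dimensional control problem, in which the state $u$ is itself the control. If the construction fails, the control problem yields approximate trajectories, and these converge to a true one. The value function is a version of Willems's available storage [24]. Relaxing the dynamics and then mollifying is a familiar device in control theory [8,25].

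We begin with the convergence step.

**Lemma.** *Let $u_n:(0,T_n)\to X$ and $y_n^i:(0,T_n)\to\mathbb R$ be measurable, with $T_n\to\infty$. Suppose that for each $i$ and $T$:*

- *(a) $\int_0^TD(u_n)\,dt\le C_T$ for all large $n$;*
- *(b) for all large $n$, $y_n^i(t)-y_n^i(s)\le\int_s^tF_i(u_n)\,d\tau$ for $s<t<T$ outside a null set, with equality if $i\notin J$;*
- *(c) $\int_0^T|y_n^i-c_i(u_n)|\,dt\to0$.*

*Then there is a trajectory $u$ such that, along a subsequence, $u_n\to u$ and $y_n^i\to c_i(u)$ almost everywhere, and*

$$
\limsup_{n\to\infty}\int_s^t\Psi(u_n)\,d\tau\le\int_s^t\Psi(u)\,d\tau\tag{11}
$$

*for every tame $\Psi$ and all $0\le s<t$.*

Let $I_n(t)=\int_0^tF_i^+(u_n)\,d\tau$. By (a) and (A3), these nondecreasing functions are uniformly bounded on $[0,T]$. By (b), $I_n-y_n^i$ is nondecreasing off a null set. By (c) and (A1) it is bounded in $L^1(0,T)$, hence uniformly bounded on compact subintervals of $(0,T)$. Helly's theorem and a diagonal argument give a subsequence along which every $y_n^i$ converges almost everywhere. By (c) we may assume that $c_i(u_n)$ converges almost everywhere to the same limit.

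By Fatou's lemma, $\liminf_nD(u_n(t))<\infty$ for almost every $t$. For such $t$, (A2) gives a limit point $u(t)\in X$ of $u_n(t)$. Since all the observables converge, $u_n(t)\to u(t)$. The function $D$ is lower semicontinuous, so $\int_0^TD(u)\,dt\le C_T$.

Let $\Psi$ be tame and $\delta>0$. The function $\Psi-\delta D$ is bounded above. It is also upper semicontinuous on all of $X$: since $\Psi-\delta D/2$ is bounded above, each superlevel set of $\Psi-\delta D$ lies in a sublevel set of $D$, and is therefore closed. Fatou's lemma now gives

$$
\limsup_n\int_s^t\Psi(u_n)\,d\tau\le\int_s^t(\Psi-\delta D)(u)\,d\tau+\delta C_t\le\int_s^t\Psi(u)\,d\tau+\delta C_t.
$$

Letting $\delta\to0$ proves (11). Applying (11) to $F_i$, and to $-F_i$ when $i\notin J$, turns (b) into (2). This proves the lemma.

We turn to Theorem 1. Let $U^*$ be the right side of (6). The choice $V=c_0$ shows that $U^*<\infty$, and (5) shows that $\overline\Phi^*\le U^*$. We may therefore assume that $U^*$ is finite. Fix $U<U^*$, choose $\epsilon>0$ with

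$$
U+2\epsilon(1+C_0)<U^*,\tag{12}
$$

and put $\Psi=\Phi-\epsilon D$.

**The control problem.** Fix $m\ge1$, and let $c$ and $F$ be the vectors in $\mathbb R^{m+1}$ from Section 2. A *path* from $y\in\mathbb R^{m+1}$ consists of a duration $T\ge0$, a step function $u:[0,T]\to X$, and the curve

$$
y(t)=y+\int_0^tF(u)\,d\tau-r(t).
$$

Here each $r_i$ is a nonnegative, nondecreasing step function, and $r_i=0$ for $i\notin J$. The curve is not required to equal $c(u(t))$, but the mismatch is penalized. Define

$$
W_m(y)=\sup_{\text{paths from }y}\int_0^T\big[\Psi(u)-U-m|y(t)-c(u)|\big]\,dt.
$$

We call the integral the *payoff* of the path. The choice $T=0$ shows that $W_m\ge0$. For fixed $(T,u,r)$ the payoff is continuous in $y$, so $W_m$ is lower semicontinuous. For $i\in J$ the function $W_m$ is nondecreasing in $y_i$, because an increase in $y_i$ can be offset by adding a constant to $r_i$.

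Hold the control at any $u\in X$ for a time $h>0$, with $r=0$, and then follow an arbitrary path. This gives

$$
W_m(y)\ge h\big[\Psi(u)-U-m|y-c(u)|-mh|F(u)|\big]+W_m\big(y+hF(u)\big).\tag{13}
$$

**If $W_m$ is bounded, it yields an auxiliary functional.** Let $w$ be the convolution of $W_m$ with a smooth probability density supported in the ball of radius $\epsilon/m$ about the origin. Then $w$ is smooth, and $\partial_iw\ge0$ for $i\in J$. Put $y=c(u)-z$ in (13) and integrate in $z$ against this density. Dividing by $h$ and letting $h\to0$ gives

$$
\Psi+\nabla w(c)\cdot F\le U+\epsilon\quad\text{on }X.\tag{14}
$$

Given $\delta>0$, choose a polynomial whose first derivatives are within $\delta$ of those of $w$ on the compact set $K_m$. Add $\delta\sum_{i\in J,\,i\le m}y_i$ to it, and call the result $p$. On $K_m$ we have $0\le\partial_i(p-w)\le2\delta$ for $i\in J$, and $|\partial_i(p-w)|\le\delta$ for $i\notin J$. In particular $p$ satisfies (3). By (A3), for $\delta$ small enough,

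$$
\nabla(p-w)(c)\cdot F\le2\delta\Big(\sum_{i\in J,\,i\le m}F_i^++\sum_{i\notin J,\,i\le m}|F_i|\Big)\le\epsilon(1+D).
$$

Combining this with (14) and (A2), the functional $V=p(c)+2\epsilon c_0\in\mathcal A$ satisfies

$$
\Phi+\mathcal LV\le(U+\epsilon+\epsilon D)+\epsilon(1+D)+2\epsilon(C_0-D)=U+2\epsilon(1+C_0).
$$

By (12), this contradicts the definition of $U^*$. So $W_m$ is unbounded for every $m$.

**Unbounded $W_m$ yield a trajectory.** Choose $A>0$, independent of $m$, with $\Psi-U\le A-\epsilon D/2$ on $X$. For each $m$ take a path with payoff at least $Am$. Its running payoff is continuous in time and starts at zero. Discard the part of the path before a time at which the running payoff is smallest; a similar device appears in [26].

The remaining path $(u_m,y_m)$ has payoff at least $Am$, so it lasts for a time at least $m$. Its running payoff is never negative:

$$
\int_0^t\big[\Phi(u_m)-\epsilon D(u_m)-U-m|y_m-c(u_m)|\big]\,d\tau\ge0,\qquad0\le t\le m.
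$$

It follows that

$$
\frac\epsilon2\int_0^tD(u_m)\,d\tau+m\int_0^t|y_m-c(u_m)|\,d\tau\le At,\qquad\int_0^t\Phi(u_m)\,d\tau\ge Ut.
$$

The first inequality gives (a) and (c) of the lemma, and (b) holds by construction once $m\ge i$. The lemma produces a trajectory, and by (11) it satisfies $\int_0^t\Phi(u)\,d\tau\ge Ut$ for all $t$.

Finally, take such trajectories $u_n$ for a sequence $U_n\uparrow U^*$. By (2) and (A2),

$$
\int_0^TD(u_n)\,dt\le C_0T+2\sup_X|c_0|.
$$

The lemma applies again, now with $y_n^i=c_i(u_n)$. The limit is a trajectory with $\int_0^t\Phi(u)\,d\tau\ge U^*t$ for all $t$. Together with $\overline\Phi^*\le U^*$, this proves Theorem 1.

**Extension to Theorem 2.** The semicontinuity of $\Phi$ was used only for measurability and to apply (11) to $\Phi$. A trajectory of (7) is measurable into the separable space $H_1$, so $\Phi(u(t))$ is measurable. It remains to show that, for the system (7), a further subsequence in the lemma converges in $H_1$ at almost every time. Fatou's lemma applied to $\Phi-\delta D$ then gives (11) as before.

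We use Leray's structure theorem (see [17, Ch. II]). For a Leray–Hopf solution $u$, almost every time lies in an open interval on which $u$ is a strong solution and so obeys the energy equality. Take $u$ to be the limit in the lemma. For almost all $s<t$ in such an interval, (b) with $i=0$ gives

$$
\nu\int_s^t\|u_n\|^2d\tau\le y_n^0(s)-y_n^0(t)+\int_s^t(f,u_n)\,d\tau\ \longrightarrow\ \nu\int_s^t\|u\|^2d\tau.
$$

By (a) and the almost everywhere convergence in $H$, $u_n\rightharpoonup u$ in $L^2(s,t;H_1)$. The convergence is therefore strong. Countably many such intervals $(s,t)$ cover almost every time, so a diagonal subsequence converges in $H_1$ almost everywhere. This completes the proof of Theorem 2.

## 7. Conclusions

The sharpness of auxiliary functionals comes from the balance laws that define solutions, together with compactness. It does not depend on the existence of a flow. Each inequality among those laws contributes one observable and one sign condition. For the Navier–Stokes equations the energy is enough, and it cannot be omitted. Thus, for the quantities covered by Theorem 3, every bound on time averages that holds with a strict margin for all Leray–Hopf solutions has a finite sum-of-squares proof, whether or not those solutions are smooth or unique.

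Two questions remain open. First, in three dimensions we have shown that the optimal bound on the viscous dissipation is the largest mean power input. We have not shown that viscous dissipation alone comes arbitrarily close to this value. The energy equality would imply that it does, and the dyadic model shows that a proof must use more than (A1)–(A3). Second, our argument gives no estimate of the number of modes or the polynomial degree needed for a given accuracy. In particular, it does not say when the quadratic functionals of the background method are sharp.
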